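\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=420pt,totalheight=610pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{{\mathcal C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Spc}{{\mathcal S}}
\newcommand{\LT}{{\mathbb T}}
\newcommand{\Alg}{\text{-}\mathbf{Alg}}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}

\title[A homotopy hypothesis for algebraic theories]{A homotopy hypothesis\\ for arbitrary algebraic theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that cofibrant replacement of globular theories gives the correct
weakening of every finitary algebraic structure on $\omega$-groupoids. The
algebras for such a replacement form a Quillen model category, which presents
the $\infty$-category of homotopy-coherent models of a Lawvere theory, and
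every many-sorted $\infty$-categorical Lawvere theory arises in this way.
Grothendieck's homotopy hypothesis is the case of the theory with no
operations.
\end{abstract}
\maketitle

\section{Introduction}

There are two ways of saying that a higher-dimensional object satisfies the
laws of an algebraic theory up to coherent homotopy. The first asks for a
diagram of spaces which preserves finite products up to equivalence. The
second goes back to Grothendieck~\cite{Gr,Mal}, Batanin~\cite{Bat} and
Leinster~\cite{Lei}, and uses no spaces. It asks for sets of cells, for
operations on these sets, and for further operations whose values witness the
laws, the laws between those witnesses, and so on. Garner~\cite{Gar} showed how
to view a definition of the second kind as a cofibrant replacement of the
strict theory, and how to choose that replacement canonically.

This leaves open whether the definitions so obtained are correct. A cofibrant
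replacement needs only a weak factorisation system on theories, and says
nothing about the homotopy theory of algebras. There are real grounds for
doubt. The strict theory from which one starts usually has the wrong algebras:
strict $\omega$-groupoids do not model the $2$-sphere. Coherence cells are
supplied only for inputs in the shape of pasting diagrams. And the operations
are bare functions between sets of cells, so that it is not even clear that
they respect homotopies. For theories acting on simplicial sets this last
property is built in, and there the comparison is a theorem of
Badzioch~\cite{Bad} and Bergner~\cite{Ber}.

In the globular setting, the case of $\omega$-groupoids with no further
structure is Grothendieck's homotopy hypothesis. Henry~\cite{Hen} reduced it to
his pushout conjecture, which says that freely adjoining a cell homotopic to an
existing one does not change the homotopy groups. Henry and Lanari~\cite{HL}
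treated $3$-groupoids, and a recent preprint of OpenAI~\cite{OAI} proves the
conjecture, and with it the hypothesis. For $\omega$-groupoids with structure
there are results in low dimensions, such as the $2$-dimensional stable
homotopy hypothesis~\cite{GJO}, whilst Taylor~\cite{Tay} has proposed globular
weakenings of a class of algebraic theories together with a generalised pushout
conjecture for them.

In this paper we settle the question for all finitary algebraic theories at
once (Theorem~\ref{main}). We consider any cofibrant theory on many-sorted
globular sets which contains the operations of an $\omega$-groupoid, and whose
free algebras do not distinguish a pasting diagram from a point. We show that
its algebras form a Quillen model category, and that this presents the
homotopy-coherent models of an $\infty$-categorical Lawvere theory. Every
such Lawvere theory occurs. We thereby obtain purely globular descriptions of
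$E_n$-spaces, connective ring spectra, simplicial commutative rings and
equivariant homotopy types, and of stacks of any of these.

The proof has two parts. The first extends the pushout conjecture to all these
theories, by assembling path objects from a twisted arrow construction which
takes pasting diagrams to pasting diagrams. The second converts a
homotopy-coherent model into an algebra, one operation at a time, in the manner
of Boardman and Vogt~\cite{BV}. We do not assume the result of~\cite{OAI}. We
do use the weak invertibility of cells, and so our theorem does not cover
Leinster's operad for weak $\omega$-categories.

\section{Globular theories and their algebras}

\subsection{Theories}
Fix a set $S$ of \emph{sorts}. By a globular set we mean an $S$-indexed family
of globular sets, and we write $\C$ for the category of these. We write $D_n$
for the representable $n$-cell of some sort, $\partial D_n$ for its boundary
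and $\sigma\colon D_n\to D_{n+1}$ for the source inclusion; conditions
involving these are imposed for all sorts. A \emph{sphere} in $X$ is a map
$\partial D_n\to X$, and a \emph{filler} for it is an extension to $D_n$. For
parallel cells we write $x\sim y$ if there is a cell $x\to y$. A map
$f\colon X\to Y$ is
\begin{itemize}
\item an \emph{acyclic fibration} if it has the right lifting property against
each $\partial D_n\to D_n$;
\item a \emph{fibration} if it has the right lifting property against each
$\sigma$;
\item a \emph{weak equivalence} if, for each sphere $a$ in $X$ and each filler
$y$ of $fa$, there is a filler $x$ of $a$ with $fx\sim y$.
\end{itemize}

A \emph{pasting diagram} is a globular sum
$D_{n_1}+_{D_{m_1}}\cdots+_{D_{m_{k-1}}}D_{n_k}$ of a single sort, glued from
targets to sources. An \emph{arity} is a finite, possibly empty, coproduct of
pasting diagrams. A \emph{base} of an arity $A$ is a subobject $F\subset A$
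consisting of one $0$-cell from each component; the inclusion of a base is a
composite of pushouts of source and target inclusions $D_n\to D_{n+1}$. We
write $A_{[n]}\subset A$ for the coproduct of the $n$-dimensional sources of
the components. This is an arity of dimension at most $n$ which contains every
cell of $A$ of dimension less than $n$.

A \emph{theory} is a finitary monad on $\C$. Theories form a locally
presentable category~\cite{Lack}, and evaluation at the arities is a right
adjoint. So, as in~\cite{Gar}, there is a weak factorisation system on theories
whose right maps are the $T\to M$ with $TA\to MA$ an acyclic fibration for
every arity $A$, and it comes with a canonical cofibrant replacement. To push
out a generating cofibration is to \emph{adjoin an operation} $g$, of some
arity $A_g$ and dimension $n$, along a sphere $\partial D_n\to TA_g$. An
algebra for the result is a $T$-algebra $X$ with, for each $a\colon A_g\to X$,
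a chosen filler $g(a)$ of the induced sphere.

We call a theory \emph{cellular} if it is obtained from the identity monad by
transfinitely adjoining operations; the cofibrant theories are the retracts of
these. We call it \emph{graded} if, in addition, each adjoined operation of
dimension $n$ has arity of dimension at most $n$. Likewise, a \emph{relative
cell complex} of $T$-algebras is a transfinite composite of pushouts of maps
$T\partial D_n\to TD_n$, and an algebra is \emph{cellular} if it is so obtained
from $T\emptyset$.

\begin{Prop}\label{free}
Let $T_0$ be cellular, and let $T$ be obtained from it by adjoining operations.
\begin{enumerate}
\item[(i)] Let $Y$ be a $T_0$-algebra and $X\subset Y$ a subalgebra whose
structure has been extended to $T$. Let $Z$ be the universal $T$-algebra with a
$T_0$-map $Y\to Z$ which is a $T$-map on $X$. Then $Y\to Z$ is a relative cell
complex of $T_0$-algebras, with one cell $g(a)$ for each adjoined operation $g$
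and each $a\colon A_g\to Z$ not factoring through $X$. The same holds with all
mention of $X$ omitted. In particular, cellular $T$-algebras are cellular as
$T_0$-algebras.
\item[(ii)] Every relative cell complex of $T$-algebras is injective. If $T$ is
graded and the cells attached have dimension at least $j$, then it is bijective
in dimensions less than $j$.
\end{enumerate}
\end{Prop}
\begin{proof}
Suppose first that relative cell complexes of $T_0$-algebras are injective. We
form a chain $Y=Z_0\subset Z_1\subset\cdots$ of $T_0$-algebras on which the new
operations are partially defined. To obtain $Z_{i+1}$, attach a cell $g(a)$ for
each $a\colon A_g\to Z_i$ at which $g$ is undefined but the terms forming its
boundary can be evaluated. By injectivity, the values already assigned remain
unambiguous. Arities and terms are finite, so by induction on the order in
which they were adjoined, the operations are all total on the union. This union
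has the universal property of $Z$.

The supposition holds when $T_0$ is the identity monad. Taking for $Y$ a
$T$-algebra $X$ with one cell attached in $\C$, we obtain the injectivity
in~(ii) for every cellular theory, and hence~(i) in general. If $T$ is graded
and the attached cell has dimension at least $j$, then induction on $i$ shows
that $Z_i$ has no new cell of dimension less than $j$.
\end{proof}

\subsection{Groupoidal theories}
Let $G$ be the graded theory obtained by adjoining, for $n=1,2,\dots$ in turn,
an $n$-dimensional operation for each pasting diagram $A$ of dimension at most
$n$ and each sphere $\partial D_n$ in the free algebra on $A$. For any pasting
diagram $A$ and $n\geqslant1$, a sphere $\partial D_n\to GA$ lies in $GA_{[n]}$
by Proposition~\ref{free}, and so has a filler. Thus $G$ is, in each sort, a
coherator for Grothendieck $\omega$-groupoids. We use the following elementary
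properties of its algebras, for which see~\cite[\S4]{Ara}.
\begin{enumerate}
\item[(H1)] There are identity and composition operations with the usual
sources and targets. The relation $\sim$ is an equivalence relation, and the
$j$-cells and the $\sim$-classes of $(j+1)$-cells form a groupoid.
\item[(H2)] (Division.) Let $p$ be a $(j+1)$-cell, and write $u*p$ for
whiskering with $p$ along a $j$-cell. If $u$ and $v$ are parallel cells of
dimension greater than $j$ for which this is defined, then for each cell
$z\colon u*p\to v*p$ there is $w\colon u\to v$ with $w*p\sim z$. The same holds
for whiskering on the other side.
\item[(H3)] A map of algebras is a weak equivalence just when it is bijective
on $\pi_0$ and on all homotopy groups. Hence weak equivalences satisfy
two-out-of-three.
\end{enumerate}
It is immediate that weak equivalences of algebras are closed under retracts
and transfinite composites, and that a map of algebras is an acyclic fibration
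just when it is both a fibration and a weak equivalence.

We call a theory $T$ \emph{groupoidal} if it admits a map from $G$, which we
then fix, and if $TF\to TA$ is a weak equivalence for each base $F$ of each
arity $A$. There is no restriction on the homotopy groups of $TF$. Any
cofibrant replacement of a groupoidal theory is groupoidal, by the cofibrancy
of $G$ and two-out-of-three.

\subsection{Expansions}
An \emph{expansion} of dimension $k$ is a pushout of
$T\sigma\colon TD_k\to TD_{k+1}$, and a \emph{complex of expansions} is a
transfinite composite of expansions. Since algebras have identity cells, every
such complex admits a retraction. For Grothendieck's coherators, the next
result is Henry's pushout conjecture, proved in~\cite{OAI}. The idea of
approaching it through path objects comes from~\cite{LMW} and~\cite{Lan}.

\begin{Prop}\label{graded}
Let $T$ be graded and groupoidal. Then every complex of expansions with
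cellular domain is a weak equivalence.
\end{Prop}
\begin{proof}
Fix $m\geqslant1$. Call a globular set \emph{coskeletal} if each sphere
$\partial D_k$ in it with $k>m$ has exactly one filler, and let $\A$ be the
category of coskeletal $T$-algebras. Since $T$ is graded, the coskeleton of a
$T$-algebra is again a $T$-algebra, and this gives a reflection onto $\A$. The
reflection preserves $\pi_k$ for $k<m$ and kills the remaining homotopy groups.
So it preserves weak equivalences, and it suffices to prove the result in $\A$
for every $m$. For the rest of the proof, free algebras, colimits and cell
complexes are formed in $\A$. Proposition~\ref{free}(ii) remains true there for
$j\leqslant m$.

Write $A_{<j}$ for the part of a globular set $A$ in dimensions less than $j$.
By a \emph{$j$-path functor} we mean a functor $P\colon\A\to\C$ with coskeletal
values and a left adjoint $K$, together with natural maps
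$e_0,e_1\colon PZ\to Z$, such that the following hold. Here
$i_0,i_1\colon TA\to KA$ are the mates of $e_0,e_1$.
\begin{enumerate}
\item[(P1)] $e_0$ and $e_1$ are acyclic fibrations, and in dimensions less than
$j$ they are equal and bijective.
\item[(P2)] $(e_0,e_1)\colon PZ\to Z\times Z$ has the right lifting property
against $\sigma\colon D_k\to D_{k+1}$ for $k\geqslant j$.
\item[(P3)] For each globular set $A$, the induced map $T(A+_{A_{<j}}A)\to KA$
is a relative cell complex with cells of dimension at least $j$.
\item[(P4)] For each arity $A$, both $i_0$ and $i_1$ are weak equivalences.
\end{enumerate}
By (P3), each of $i_0$ and $i_1$ is a relative cell complex with cells of
dimension at least $j$, and so is bijective in dimensions less than $j$.

Call a map $f\colon W\to Z$ from a globular set to an algebra a
\emph{$j$-equivalence} if it is a weak equivalence with the right lifting
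property against $\partial D_k\to D_k$ for $k<j$. Conditions (P1) and (P2)
imply:
\begin{equation}\tag{$\star$}
\parbox{0.85\textwidth}{if $f$ is a $j$-equivalence, and $W\times_ZPZ$ is
formed using one of $e_0$ and $e_1$, then the other induces an acyclic
fibration $W\times_ZPZ\to Z$.}
\end{equation}
Indeed, suppose the pullback is formed using $e_0$, and that we are given a
sphere in it and a $k$-cell $z$ filling its image. By (P1), we can fill the
second component of the sphere by some $c$ with $e_1c=z$. We can then fill the
first by some $w$ with $e_0c\sim fw$, and with equality if $k<j$. If
$k\geqslant j$, we apply (P2) to a cell $e_0c\to fw$ and the identity of $z$.
This replaces $c$ by a parallel cell with ends $fw$ and $z$, as required.

The result follows from the next three steps by downward induction on $j$.

\smallskip
\emph{Step 1: if a $j$-path functor exists, then every complex of expansions of
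dimensions at least $j$ with cellular domain is a weak equivalence.}

For any map $i\colon X\to Z$ of $\A$, let $Y(i)=X\times_ZPZ$ be formed using
$e_0$. We first make $Y(i)$ into a $T$-algebra, naturally in $i$, so that
$e_1\colon Y(i)\to Z$ is a homomorphism. The functor $i\mapsto\C(A,Y(i))$ is
represented by the arrow $i_0\colon TA\to KA$, so that a natural operation of
arity $A$ is a cell of $Y(i_0)$. Suppose that the operations preceding $g$ have
been interpreted, and put $A=A_g$. The boundary of $g$ then gives a sphere in
$Y(i_0)$ whose image in $KA$ is filled by $i_1(g)$. By (P3) and (P4), $i_0$ is
a $j$-equivalence. So by $(\star)$ this filler lifts to $Y(i_0)$, and we take a
lift as the interpretation of $g$.

Now let $i$ be a complex of expansions of the given kind, with retraction $r$.
Since $X$ is cellular, the acyclic fibration $Y(1_X)\to X$ has a section in
$\A$, and this gives a map $X\to Y(i)$ over $Z$. Using (P2) with an identity
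cell in the first component, we see that $Y(i)\to Z$ has the right lifting
property against expansions of dimension at least $j$. So our map extends to a
section $Z\to Y(i)$.

Let $z\in Z$ fill the image of a sphere in $X$, and put $z'=irz$. We must show
that $z\sim z'$. The section takes $z$ and $z'$ to parallel cells $(x,c)$ and
$(x',c')$. By (P1), two parallel cells of $PZ$ or $PX$ have $\sim$-related
images under $e_0$ just when they do under $e_1$. The cells $(Pr)c$ and
$(Pr)c'$ have the same image $rz$ under $e_1$, and so $x\sim x'$. Thus
$e_0c\sim e_0c'$, and so $z\sim z'$.

\smallskip
\emph{Step 2: an $m$-path functor exists.}

Let $PZ\subset Z\times Z$ consist of the pairs of cells which agree in
dimensions less than $m$, so that $KA=T(A+_{A_{<m}}A)$. Conditions (P1)--(P3)
are immediate for coskeletal $Z$. The maps $i_0$ and $i_1$ have retractions and
are bijective in dimensions less than $m$. So they are bijective on $\pi_k$ for
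$k<m$, which gives (P4).

\smallskip
\emph{Step 3: if $j<m$ and a $(j+1)$-path functor $P'$ exists, then so does a
$j$-path functor.}

For $Z\in\A$ we define a coskeletal globular set $WZ$. It agrees with $Z$ in
dimensions less than $j$, and its $j$-cells are the $(j+1)$-cells of $Z$. For
$k>j$, its $k$-cells are the triples $(p,u,q)$, where $p$ and $q$ are
$(j+1)$-cells of $Z$ and $u$ is a $k$-cell, arranged along $j$-cells as
\[
x\xrightarrow{\ p\ }x'\xrightarrow{\ u\ }y\xrightarrow{\ q\ }y'.
\]
When $k=j+1$, this triple has source $p$ and target $q$; for larger $k$, its
source and target are obtained from those of $u$. The functor $W$ is induced by
a right adjoint on $\C$, whose left adjoint $A\mapsto A'$ replaces each
$j$-cell $x$ by a $(j+1)$-cell $x^-\to x^+$, and each $(j+1)$-cell $x\to y$ by
one $x^+\to y^-$. The essential point is that \emph{if $A$ is an arity then so
is $A'$}: each maximal string of $l\geqslant0$ composable $(j+1)$-cells in the
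pasting has simply become a string of $2l+1$.

Define natural maps $w_0,w_1\colon WZ\to Z$ as follows. They are identities in
dimensions less than $j$. They send a $j$-cell $p$ to its source and target
respectively, and a triple $(p,u,q)$ to $u*p$ and $q*u$ respectively. Both are
$(j+1)$-equivalences, by the existence of identities in dimension $j$, by (H1)
in dimension $j+1$, and by (H2) above that. Now put
\[
PZ=\{\,(c,w,d)\in P'Z\times WZ\times P'Z \mid e_1c=w_0w,\ w_1w=e_0d\,\},
\]
with ends $e_0c$ and $e_1d$. If $K'$ is the left adjoint of $P'$, then that of
$P$ is given by
\[
KA=K'A+_{TA}TA'+_{TA}K'A.
\]

For (P1), the map $e_1$ factorises as $PZ\to WZ\times_ZP'Z\to Z$. The first
factor is a pullback of an acyclic fibration, and the second is an acyclic
fibration by $(\star)$. The case of $e_0$ is symmetric, and the condition in
dimensions less than $j$ is clear.

For (P2), take a $k$-cell $(c,w,d)$ and $(k+1)$-cells $\alpha$ and $\beta$
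starting at its two ends. If $k>j$, then $w=(p,u,q)$ has the endomorphism
$\bar w=(p,1_u,q)$, and we use (P2) for $P'$ to lift $(\alpha,w_0\bar w)$ at
$c$ and $(w_1\bar w,\beta)$ at $d$. If $k=j$, then our cell is simply some
$p\colon x\to x'$, and we have $\alpha\colon x\to y$ and
$\beta\colon x'\to y'$. Choose $(j+1)$-cells $\bar c$ and $\bar d$ of $P'Z$
with $e_0\bar c=\alpha$ and $e_1\bar d=\beta$. By (H1), there are
$u\colon x'\to y$ and $q\colon y\to y'$ with $u*p\sim e_1\bar c$ and
$q*u\sim e_0\bar d$. By (P2) for $P'$, we may alter $\bar c$ and $\bar d$,
keeping $\alpha$ and $\beta$, so that these become equalities. Then
$(\bar c,(p,u,q),\bar d)$ is the required lift.

For (P3), let $B=A+_{A_{<j+1}}A'+_{A_{<j+1}}A$, where the $j$-cells of the two
copies of $A$ are identified with the cells $x^-$ and $x^+$ respectively. Then
$B$ is obtained from $A+_{A_{<j}}A$ by attaching cells of dimension greater
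than $j$, and $TB\to KA$ is a composite of two pushouts of the map in (P3)
for~$P'$.

For (P4), let $A$ be an arity. Factorise either of the maps $TA\to K'A$ as a
complex $TA\to V$ of expansions of dimensions greater than $j$, followed by a
map $V\to K'A$ with the right lifting property against such expansions. By
Step~1 and (P4) for $P'$, the second map is a weak equivalence. It is also
bijective in dimensions at most $j$, and hence is an acyclic fibration. So
$TA\to K'A$ is a retract of $TA\to V$ under $TA$. It follows by Step~1 for $P'$
that $TA'\to KA$ is a weak equivalence. The two maps $TA\to TA'$ are weak
equivalences as well, since they take a base of $A$ to a base of the arity
$A'$. By two-out-of-three, both maps $K'A\to KA$ are weak equivalences, and
hence so are $i_0$ and $i_1$.
\end{proof}

The canonical cofibrant replacements of~\cite{Gar} need not be graded, and so
we now remove this hypothesis.

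\begin{Prop}\label{expansions}
Let $T$ be cofibrant and groupoidal. Then every complex of expansions with
cellular domain is a weak equivalence.
\end{Prop}
\begin{proof}
Apply the small object argument to $G\to T$, adjoining only those operations
whose dimension is at least that of their arity. This gives a graded theory
$T_0$ and a map $T_0\to T$, such that $T_0A\to TA$ has the right lifting
property against $\partial D_n\to D_n$ whenever the arity $A$ has dimension at
most $n$. For a general arity, a sphere $\partial D_n\to T_0A$ lies in
$T_0A_{[n]}$ by Proposition~\ref{free}, whilst $TA_{[n]}\to TA$ is a weak
equivalence. Thus $T_0A\to TA$ is always a weak equivalence, and $T_0$ is
groupoidal.

Next, factorise $T_0\to T$ as $T_0\to T'\to T$, where each $T'A\to TA$ is a
fibration, and $T'$ is obtained by adjoining operations in pairs: an operation
$g$ parallel to an existing term $t$, and an operation $h\colon t\to g$. When
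we apply Proposition~\ref{free}(i) to $T_0\to T'$, we may attach the cells
$g(a)$ and $h(a)$ together, once $t(a)$ is defined. So the maps $Y\to Z$ there
are complexes of expansions of $T_0$-algebras. By Proposition~\ref{graded},
this has two consequences. First, $T_0A\to T'A$ is a weak equivalence for each
arity $A$, so that $T'A\to TA$ is an acyclic fibration, and $T'\to T$ has a
section. Secondly, an expansion of a cellular $T'$-algebra is a complex of
expansions of a cellular $T_0$-algebra, so that the result holds for $T'$.

Finally, let $E$ be the left adjoint of restriction along the section
$T\to T'$. It preserves cellular algebras and complexes of expansions. Every
$T$-algebra $X$ is naturally the restriction of a $T'$-algebra, and so the unit
$X\to EX$ has a natural retraction. Hence a complex of expansions $X\to Z$ with
$X$ cellular is a retract of the weak equivalence $EX\to EZ$.
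\end{proof}

\subsection{Frames and homotopy models}
For the rest of this section, $T$ is cofibrant and groupoidal. Let $\Theta_T$
be the category whose objects are the arities and whose morphisms $A\to A'$ are
the homomorphisms $TA\to TA'$. A simplicial presheaf $C$ on $\Theta_T$ is a
\emph{homotopy model} of $T$ if, for each base $F$ of each arity $A$, the map
\[
C(A)\longrightarrow\prod_{x\in F}C(D_0)
\]
is a weak homotopy equivalence; the factor at $x$ is taken in the sort of $x$.
In particular, $C(\emptyset)$ is weakly contractible. We write
$\mathrm{Mod}(T)$ for the full subcategory which the homotopy models span in
the $\infty$-category of presheaves of spaces on $\Theta_T$.

Let $B$ be a simplicial $T$-algebra. For a globular set $A$, we write $B^A$ for
the simplicial set of maps from $A$ to $B$, and we put $B_n=B^{D_n}$. The
\emph{nerve} $NB$ is the simplicial presheaf $A\mapsto B^A$ on $\Theta_T$; this
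applies also to ordinary algebras, seen as constant simplicial ones. For a
simplicial set $L$, we write $B(L)$ for the $T$-algebra whose $n$-cells are the
maps $L\to B_n$. We call $B$ a \emph{frame} if
\begin{enumerate}
\item[(F1)] each $B_n\to B^{\partial D_n}$ is a Kan fibration; equivalently,
each $B(\Delta^l)\to B(\Lambda^l_k)$ is an acyclic fibration; and
\item[(F2)] each source map $B_{n+1}\to B_n$ is an acyclic Kan fibration;
equivalently, each $B(\Delta^l)\to B(\partial\Delta^l)$ is a fibration.
\end{enumerate}

\begin{Prop}\label{frames}
\begin{enumerate}
\item[(i)] The nerve of a frame $B$ is a homotopy model. The components and
homotopy groups of $B_0$ are in natural bijection with those of the algebra
$B(\Delta^0)$.
\item[(ii)] For a map $X\to B$ from an algebra to a frame, whether
$X\to B(\Delta^0)$ is a weak equivalence depends only on the equivalence class
of $NB$ under $NX$.
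\item[(iii)] For cellular $X$, there is a functorial frame $\Phi X$ with a
natural map $X\to\Phi X$ which is a weak equivalence in each simplicial degree.
\end{enumerate}
\end{Prop}
\begin{proof}
The source and target maps $B_{n+1}\to B_n$ are Kan fibrations with a common
section, given by identity cells. So both are acyclic, and hence so is
$B^A\to B^F$ for each base $F$ of an arity $A$. It also follows that $B_{n+1}$
is a path object for $B_n$ over $B^{\partial D_n}$. Thus if $B_a$ denotes the
fibre of $B_n$ over a sphere $a$, and $u,v$ are fillers of $a$, then
$B_{(u,v)}$ is the space of paths from $u$ to $v$ in $B_a$. In particular,
$\pi_0B_a$ is the set of fillers of $a$ modulo $\sim$. Iterating gives~(i).

It follows that $X\to B(\Delta^0)$ is a weak equivalence just when, for each
sphere $a$ in $X$, every component of $B_a$ contains the image of a filler of
$a$. By (F1), $B^{\partial D_n}$ is a homotopy limit and $B_a$ is a homotopy
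fibre. This gives~(ii).

For~(iii), let $X\to\Phi X$ be obtained by enforcing (F2) with the functorial
small object argument. In each simplicial degree this is a complex of
expansions, and so a weak equivalence by Proposition~\ref{expansions}. Thus all
the simplicial operators of $B=\Phi X$ are weak equivalences. We prove (F1) by
induction on $l$. The inclusion of the $k$th vertex in $\Lambda^l_k$ is a
composite of pushouts of horn inclusions of lower dimension, so that
$B(\Lambda^l_k)\to B(\Delta^0)$ is an acyclic fibration. By two-out-of-three,
the fibration $B(\Delta^l)\to B(\Lambda^l_k)$ is acyclic too.
\end{proof}

Conversely, every homotopy model comes from a frame. We need this in a relative
form.

\begin{Prop}\label{rigid}
Let $X$ be an algebra, $B$ a frame and $C$ a homotopy model, and suppose given
maps $NX\to C\to NB$. Then there are a frame $R$ and maps $X\to R\to B$ of
simplicial algebras, such that $NR$ is joined to $C$ by a zigzag of pointwise
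weak equivalences under $NX$ and over $NB$.
\end{Prop}
\begin{proof}
By the small object argument for the projective model structure, we may assume
that $C$ is, in each simplicial degree, the coproduct of $NX$ and some
representables. Each summand is the nerve of an algebra. So if $A$ is a
non-empty arity, a simplex of $C(A)$ is determined by its restrictions to the
cells of $A$.

Put $E=C(\emptyset)$. Since $\emptyset$ is initial in $\Theta_T$, the presheaf
$C$ takes values in simplicial sets over $E$. We construct a globular object
$\bar R$ in simplicial sets over $E$, writing $\bar R^A$ for the limit formed
over $E$, so that $\bar R^\emptyset=E$. By induction on $n$, choose a
factorisation
\[
C(D_n)\longrightarrow\bar R_n\longrightarrow
\bar R^{\partial D_n}\times_{B^{\partial D_n}}B_n
\]
into an acyclic cofibration followed by a Kan fibration. As $B$ is a frame and
$C$ is a homotopy model, the source and target maps of $\bar R$ are acyclic Kan
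fibrations. So $\bar R^A\to\bar R^F$ is one too, for each base $F$ of an arity
$A$. As $E$ is weakly contractible, $\bar R^F$ is a homotopy product. Thus
$C(A)\to\bar R^A$ is a weak equivalence. It is also injective: by the previous
paragraph if $A$ is non-empty, and trivially otherwise.

Suppose that $T$ is cellular. We define its operations on $\bar R$ over $E$,
compatibly with the maps from $C$ and to $B$. Suppose this has been done for
the operations preceding $g$, which has arity $A$ and dimension $n$. The
compatibility then holds for all terms in those operations, and in particular
for the boundary of $g$. So we have a commutative square
\[
\begin{array}{ccc}
C(A)&\longrightarrow&\bar R_n\\[2pt]
\big\downarrow&&\big\downarrow\\[4pt]
\bar R^A&\longrightarrow&\bar R^{\partial D_n}\times_{B^{\partial D_n}}B_n,
\end{array}
\]
whose top map is induced by $C(g)\colon C(A)\to C(D_n)$, and whose bottom map
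is given by the boundary of $g$ in $\bar R$ and by $g$ in $B$. The left side is
an acyclic cofibration and the right side a Kan fibration, and we interpret $g$
by a diagonal filler. If $T$ is merely a retract of a cellular theory, we
define the operations of that theory, letting it act on $C$ and $B$ through
$T$, and then restrict to $T$.

Now $A\mapsto\bar R^A$ is a presheaf on $\Theta_T$ which receives a pointwise
weak equivalence from $C$. Let $R$ be the fibre of $\bar R$ over the vertex of
$E$ determined by $NX(\emptyset)=1$. This is a frame, with maps $X\to R\to B$,
and each $R^A\to\bar R^A$ is a weak equivalence because $E$ is weakly
contractible.
\end{proof}

\section{Application to homotopy-coherent algebra}

\subsection{The goal}
We now associate a groupoidal theory to each Lawvere theory, discrete or not,
and show that the algebras for any of its cofibrant replacements present the
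homotopy-coherent models of the Lawvere theory.

\subsection{The ingredients}

\subsubsection{Lawvere theories}\label{lawvere}
Let $\Spc$ be the $\infty$-category of spaces. Call an $\infty$-category over
$\Spc^S$ \emph{algebraic} if it is presentable, and its functor to $\Spc^S$ is
conservative and preserves limits and sifted colimits. These are precisely the
$\infty$-categories of models of $S$-sorted $\infty$-categorical Lawvere
theories, the theory being dual to the full subcategory of free objects on
finite $S$-sorted sets~\cite[\S5.5.8]{HTT}. They are monadic over $\Spc^S$, for
monads which preserve sifted colimits. So a functor between two of them over
$\Spc^S$ is an equivalence just when the induced comparison of free objects is
invertible at each finite $S$-sorted set~\cite[\S4.7.3]{HA}.

If $\LT$ is an $S$-sorted simplicial Lawvere theory, then its simplicial
algebras form a model category~\cite{Rezk}. Filtered homotopy colimits and
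realisations in it are computed on underlying simplicial sets, so that it
presents an algebraic $\infty$-category; compare~\cite{Bad,Ber}. Every
algebraic $\infty$-category arises in this way. Indeed, the products in an
$\infty$-categorical Lawvere theory can be made strict by taking products of
injectively fibrant models for the presheaves represented by its sorts.

\subsubsection{The candidate theory}
Sending $D_n$ to the $n$-ball defines a realisation functor from $\C$ to
$S$-indexed families of compactly generated spaces. We write $\Pi$ for its
right adjoint. Composing with the free algebra adjunction for the topological
theory $|\LT|$ gives a monad on $\C$, and we let $M_\LT$ be its finitary part.
Thus $M_\LT A$, for an arity $A$, is the globular set of balls in the free
$|\LT|$-algebra on $|A|$.

This theory is groupoidal. It receives a map from $G$ because pasting diagrams
have contractible realisations. And $M_\LT F\to M_\LT A$ is a weak equivalence
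because $F\to|A|$ is a homotopy equivalence, which the free algebra functor
preserves. Each simplicial $\LT$-algebra $Y$ has an associated $M_\LT$-algebra
$\Pi|Y|$.

\subsection{The model structure}
Proposition~\ref{expansions} deals only with cellular algebras. Frames allow us
to extend it to all algebras.

\begin{Prop}\label{model}
Let $T$ be cofibrant and groupoidal. Then the weak equivalences and fibrations
of $T$-algebras form a combinatorial model structure in which every object is
fibrant. Its generating cofibrations are the maps $T\partial D_n\to TD_n$, and
its generating acyclic cofibrations are the maps $T\sigma$.
\end{Prop}
\begin{proof}
By the recognition theorem~\cite[Theorem 2.1.19]{Hov}, it remains only to show
that every complex of expansions $i\colon X\to Z$ is a weak equivalence.

We first find a frame $R$ and a weak equivalence $f\colon Z\to R(\Delta^0)$. By
the small object argument, there is a degreewise cellular simplicial algebra
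$Z_\bullet$ with an augmentation to $Z$ whose relative matching maps are
acyclic fibrations. Then each $Z_l\to Z$ is an acyclic fibration, and each
$(Z_\bullet)^A\to Z^A$ is an acyclic Kan fibration. So $NZ$ is the homotopy
colimit of the presheaves $NZ_l$. By Proposition~\ref{frames}, all the maps in
the simplicial diagram $l\mapsto N\Phi Z_l$ are pointwise weak equivalences,
and so its homotopy colimit is $N\Phi Z_0$. It follows that
$NZ_0\to N\Phi Z_0$ factors up to homotopy through $NZ$. Represent the second
factor by a map $NZ\to C$, where $C$ is an injectively fibrant replacement of
$N\Phi Z_0$. Proposition~\ref{rigid}, with $B$ terminal, gives a frame $R$ and
a map $f\colon Z\to R(\Delta^0)$. Its composite with $Z_0\to Z$ is a weak
equivalence by Proposition~\ref{frames}(ii), and hence so is $f$.

We conclude with Quillen's path object argument. Let $r$ be a retraction of
$i$. The map $R(\Delta^1)\to R(\Delta^0)\times R(\Delta^0)$ is a fibration
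whose two components are acyclic fibrations. The pair $(f,fir)$ lifts through
it on $X$, by way of the degeneracy, and so lifts on $Z$. By two-out-of-three,
$fir$ and hence $ir$ are weak equivalences. Finally, $i$ is a retract of $ir$.
\end{proof}

\subsection{The result}
We write $T\Alg_\infty$ for the $\infty$-category presented by this model
structure. It lies over $\Spc^S$ by way of the mapping spaces out of the
algebras $TD_0$.

\begin{Thm}\label{main}
\begin{enumerate}
\item[(a)] For every cofibrant groupoidal theory $T$, the functor
$X\mapsto\mathrm{Map}(T(-),X)$ is an equivalence
$T\Alg_\infty\simeq\mathrm{Mod}(T)$. In particular, $T\Alg_\infty$ is
algebraic.
\item[(b)] Let $\LT$ be any simplicial Lawvere theory, and $T$ any cofibrant
replacement of $M_\LT$. Then $Y\mapsto\Pi|Y|$ induces an equivalence from the
$\infty$-category of simplicial $\LT$-algebras to $T\Alg_\infty$. Thus every
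algebraic $\infty$-category arises in~\emph{(a)}.
\item[(c)] A map $T\to T'$ of cofibrant groupoidal theories induces a Quillen
equivalence just when $TF\to T'F$ is a weak equivalence for each finite
$S$-sorted set $F$.
\end{enumerate}
\end{Thm}
\begin{proof}
Write $\nu$ for the functor in~(a). By (F1) and (F2), the frames are precisely
the Reedy fibrant, homotopically constant simplicial objects of the model
category. They therefore compute mapping spaces: $\nu(B(\Delta^0))\simeq NB$,
naturally in the frame $B$. So by Proposition~\ref{frames}(i), $\nu$ lands in
$\mathrm{Mod}(T)$ and is conservative, and it clearly preserves limits.
Moreover,
\begin{equation}\tag{$\star\star$}
\parbox{0.85\textwidth}{every map $C\to\nu X$ of $\mathrm{Mod}(T)$ is
equivalent, over $\nu X$, to the image of a map $Z\to X$.}
\end{equation}
To see this, choose a frame $B$ on $X$, and represent the given map by a map
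$C\to NB$ of simplicial presheaves. A vertex of $C(\emptyset)$ gives a map
$NT\emptyset\to C$, and we may apply Proposition~\ref{rigid}.

These properties make $\nu$ an equivalence, by the approximation argument
of~\cite[\S7.6]{Cis}, which runs as follows. Taking $X$ terminal in
$(\star\star)$ gives essential surjectivity. Next, given a map $V\to X$, any
section of $\nu V\to\nu X$ is by $(\star\star)$ the image of some $Z\to V$. The
composite $Z\to X$ is invertible by conservativity, so the given section is
homotopic to the image of a section of $V\to X$. We apply this to
$V=X\times_{Y^{\partial\Delta^l}}Y$, for each $l\geqslant0$ and each map
$\partial\Delta^l\to\mathrm{Map}(X,Y)$. It shows that
$\mathrm{Map}(X,Y)\to\mathrm{Map}(\nu X,\nu Y)$ has the right lifting property
up to homotopy against each $\partial\Delta^l\to\Delta^l$, and so is an
equivalence.

Finite products of spaces commute with limits and with sifted colimits, so
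$\mathrm{Mod}(T)$ is closed under both in presheaves on $\Theta_T$. The
evaluations at the objects $D_0$ are jointly conservative on it. Hence it is
algebraic, and (a) is proved.

For~(b), the functor $Y\mapsto\Pi|Y|$ preserves weak equivalences. The
simplicial algebra $B=\Pi(|Y|^{\Delta^\bullet})$ is a natural frame on
$\Pi|Y|$, and $B_0$ is the singular complex of $|Y|$. So we have a functor
between algebraic $\infty$-categories over $\Spc^S$. Its comparison of free
objects at a finite set $F$ is the acyclic fibration $TF\to M_\LT F$, and so it
is an equivalence by \S\ref{lawvere}.

For~(c), restriction along $T\to T'$ is a right Quillen functor which induces a
functor over $\Spc^S$. Its comparison of free objects at $F$ is $TF\to T'F$,
and \S\ref{lawvere} applies again.
\end{proof}

\begin{Ex}
Let $\LT$ be an ordinary Lawvere theory, and let $M$ be the theory of
$\LT$-algebras in strict $\omega$-groupoids. It receives a map from
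$G$ by~\cite{AraStrict}. In the folk model structure on strict
$\omega$-groupoids~\cite{LMW,AM}, every object is fibrant and there is a path
object functor which preserves products. So this model structure transfers to
$\LT$-algebras, and it follows that $M$ is groupoidal. If $T$ is a cofibrant
replacement of $M$, then $TF$ is weakly equivalent to the discrete free
$\LT$-algebra on $F$. Thus the Lawvere theory of $T\Alg_\infty$ is $\LT$
itself. In other words, Garner's canonical weakening of the strict theory
presents all simplicial $\LT$-algebras. For the theory of commutative rings it
presents simplicial commutative rings, and for the theory with no operations it
presents spaces. The latter conclusion holds equally for any Grothendieck
coherator, since this too is cofibrant and groupoidal, with $TF$ weakly
equivalent to $F$.
\end{Ex}

\begin{Ex}
Part~(b) applies to algebras for any simplicial operad, to connective modules
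over a connective ring spectrum, and to connective $E_n$-ring spectra for
$1\leqslant n\leqslant\infty$. With several sorts it applies to presheaves on
any small $\infty$-category, and so to genuine equivariant homotopy types.
\end{Ex}

\begin{Ex}
Let $T$ be cofibrant and groupoidal, and let $J$ be a small site. Call a map of
presheaves of $T$-algebras a \emph{local equivalence} if it is invertible on
the sheaves of components and of homotopy groups. As $T\Alg$ is combinatorial,
presheaves of $T$-algebras present the $\infty$-category of presheaves with
values in $\mathrm{Mod}(T)$. Hypersheafification preserves finite products, so
inverting the local equivalences gives the homotopy models of $T$ in
hypersheaves on $J$. On the other hand, ordinary sheafification preserves
$T$-algebras, and its unit is a local equivalence. Hence sheaves of
$T$-algebras, up to local equivalence, present the homotopy models of $T$ in
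the hypercomplete $\infty$-topos of $J$.
\end{Ex}

\begin{Rk}
Neither hypothesis on $T$ can be omitted. The theory of strict
$\omega$-groupoids is groupoidal, with the same free algebras on finite sets as
$G$ up to weak equivalence, yet its algebras do not model all spaces. On the
other hand, if we adjoin to $G$ a single operation from $0$-cells to $0$-cells,
we obtain a cofibrant theory for which even $TD_0\to TD_1$ fails to be
surjective on components. The theorem says that, for a cofibrant theory under
$G$, homotopy invariance need be checked only on the arities, and everything
else then follows.
\end{Rk}

\end{document}
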